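\documentclass[journal,12pt,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathcal{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\snr}{\mathrm{SNR}}
\newcommand{\reff}{\rho_{\mathrm{eff}}}
\newcommand{\RC}{R_{\mathcal{C}}}
\DeclareMathOperator{\vol}{Vol}

\begin{document}

\title{A Short Proof That Undithered LDA Lattices Achieve Capacity on the Gaussian Channel}
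\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Di Pietro, Z\'emor and Boutros proved that Voronoi constellations of Low-Density Construction-A (LDA) lattices achieve the capacity of the AWGN channel at every signal-to-noise ratio greater than $1$, under lattice encoding and decoding, without dithering, and with parity-check matrices of bounded row and column weights. We give a short, self-contained proof of this theorem. We condition the random parity-check matrix on one lattice point and count the other lattice points in a ball. This single count controls both the power of the constellation and its error probability. The proof requires only a column weight of at least $5$, a code rate $R_f\geq 1/2$, and a prime of size $n^\lambda$ with $\lambda>1/(1-R_f)$. These conditions are weaker than the original ones.
\end{abstract}

\section{Introduction}

\IEEEPARstart{A}{lattice} decoder for the Additive White Gaussian Noise (AWGN) channel looks for the nearest point of an infinite lattice and ignores the boundary of the codebook. De Buda \cite{deBuda} and Loeliger \cite{Loeliger} showed that such a decoder supports all rates below $\frac12\log_2\snr$. Erez and Zamir \cite{EZ} reached the capacity $\frac12\log_2(1+\snr)$ by combining Voronoi constellations, Minimum Mean Square Error (MMSE) scaling, and a random dither known at both ends of the channel.

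Shorter proofs were later found by Ordentlich and Erez \cite{OE}, by Qi, Feng and Huang \cite{QFH}, and by Campello, Dadush and Ling \cite{CDL}. All of them use a dither. Ling and Belfiore \cite{LB} avoid it when $\snr>e$, but their codewords follow a discrete Gaussian distribution on an infinite codebook.

\emph{Low-Density Construction-A (LDA)} lattices \cite{LDA} are built from non-binary LDPC codes and are designed for iterative decoding. Vatedka and Kashyap \cite{VK} established the goodness properties that allow them to be used in the dithered scheme. The undithered case was settled for $\snr>1$ by di Pietro, Z\'emor and Boutros \cite{DZB}, following \cite{thesis}. Their proof first treats dense parity-check matrices. It then carries out two long case analyses over pairs of integer points, one for the power and one for the error probability. We know of no later simplification.

\subsection{Contributions and main features of the proof}

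We give a new proof of the main result of \cite{DZB}, which reads informally as follows.

\begin{theorem}\label{thm:light}
For every $\snr>1$, Voronoi constellations of random LDA lattices with bounded row and column weights achieve the capacity of the AWGN channel under lattice encoding and MMSE lattice decoding, without dithering.
\end{theorem}

The precise statement is Theorem~\ref{thm:main}. It concerns the same ensemble and transmission scheme as \cite[Theorem~3]{DZB}, for a larger range of parameters. The proof is shorter for four reasons.
\begin{itemize}
\item We condition on a point $\x$ of the lattice and show that the minimum Hamming distance is still linear in the dimension. Every other lattice point is then either a multiple of $\x$ modulo $p$ or far from all such multiples. The intermediate cases, which cause most of the work in \cite{DZB}, disappear.
\item The far points are counted once, in Lemma~\ref{lem:far}. This count serves for encoding, for decoding, and for discarding atypical codewords.
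\item If $\bv$ is a non-zero multiple of $\x$, then $\x$ is a multiple of $\bv$. This observation replaces the combinatorial argument of \cite[Lemma~8]{DZB} and the separate study of the multipliers $0$, $1$ and $2$.
\item The volume of our shaping sphere is only a constant times the volume of the shaping lattice. Conditional error probabilities therefore just need to tend to $0$, at no particular speed.
\end{itemize}
The theorem on dense matrices \cite[Theorem~2]{DZB} is neither used nor reproved.

Several ingredients are borrowed. From \cite{DZB} come the use of expansion, the second moment method for shaping, the grouping into connected components of the checks on which two points are proportional, and the idea of excluding near-multiples by minimum distance. The count of integer points by unit cubes is as in \cite{OE}, and the union bound for expansion is classical \cite{Bassalygo}. Lemma~\ref{lem:shaping} is a sparse analogue of a bound for Haar-random lattices in \cite{Ordentlich}, where it is traced to Ordentlich, Regev and Weiss. The doubling argument that bounds the largest codeword norm is known from the study of covering radii \cite{GMR}. No result of these papers is assumed.

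\subsection{Structure of the paper}

Section~\ref{sec:lattices} recalls the basic definitions and Section~\ref{sec:lemma} states a counting lemma. Section~\ref{sec:ensemble} describes the ensemble and the transmission scheme, and Section~\ref{sec:expansion} the expansion properties that we need. Section~\ref{sec:overview} outlines the proof and Section~\ref{sec:proof} gives it in full. The two auxiliary lemmas are proved in the appendices.

\subsection{Notation}

We fix integers $d\geq5$ and $\Delta\geq2d$, put $f=d/\Delta\leq1/2$, and fix a real number $\lambda>1/f$. The dimension $n$ tends to infinity through values for which $k=fn$ is an integer. The number $p=n^{\lambda+o(1)}$ is prime and $q=p^f$. It follows that
\begin{equation}\label{eq:scales}
n=o(q)\qquad\text{and}\qquad q\sqrt n\leq\sqrt{pn}=o(p).
\end{equation}
All statements are made for $n$ large enough, and $a\sim b$ means $a/b\to1$.

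Vectors are columns and $\equiv$ denotes congruence modulo $p$. The \emph{weight} of an integer vector is the number of its coordinates not divisible by $p$. A \emph{multiple} of $\x\in\Z^n$ is any $\bv\in\Z^n$ such that $\bv\equiv\nu\x$ for some $\nu\in\Fp$.

\section{Lattices and lattice codes for the AWGN channel}\label{sec:lattices}

General background can be found in \cite{Zamir}.

\begin{definition}[LDA lattice]
A matrix $H$ over $\Fp$ with $n$ columns defines the \emph{Construction-A lattice} $\{\x\in\Z^n:H\x\equiv\zero\}$. This lattice is called \emph{LDA} when $H$ is sparse.
\end{definition}

\begin{definition}[Voronoi constellation]
The \emph{Voronoi constellation} $\mathcal C$ of two lattices $\Lambda\subseteq\Lambda_f$ contains one point of smallest norm from each coset of $\Lambda$ in $\Lambda_f$, with ties broken arbitrarily. Its \emph{rate} is $\frac1n\log_2|\mathcal C|$ and its \emph{average power} is the mean of $\Vert\x\Vert^2/n$ over $\mathcal C$.
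\end{definition}

\begin{definition}[MMSE lattice decoder]
The channel maps $\x$ to $\y=\x+\w$, where $\w$ has independent $\mathcal N(0,\sigma^2)$ coordinates. For a power constraint $P$, put
\[
\snr=\frac{P}{\sigma^2},\qquad \alpha=\frac{\snr}{1+\snr}.
\]
The \emph{MMSE lattice decoder} returns a point of $\Lambda_f$ nearest to $\alpha\y$.
\end{definition}

\section{A useful lemma}\label{sec:lemma}

All the balls that we meet have radius of order $q\sqrt n$. In such a ball, fixing one coordinate divides the number of integer points by about $q$. The following lemma, proved in Appendix~\ref{app:count}, gives the bound that we need.

\begin{lemma}[Integer points in a ball]\label{lem:count}
Let $B\subseteq\mathbb R^n$ be a ball of radius $\Theta(q\sqrt n)$. The following hold uniformly in its center.
\begin{enumerate}
\item $|B\cap\Z^n|\sim\vol(B)$, and the points of $B\cap\Z^n$ are distinct modulo $p$.
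\item There is a constant $C\geq1$ with this property. If $Z\subseteq B\cap\Z^n$, and there are $j$ positions at which the coordinates of every point of $Z$ are determined modulo $p$ by its other coordinates, then
\[
|Z|\leq2\vol(B)\,(C/q)^j.
\]
\end{enumerate}
\end{lemma}

\section{The random LDA ensemble}\label{sec:ensemble}

\subsection{The nested lattices}

Fix $\snr>1$ and a target rate $0<\RC<\frac12\log_2(1+\snr)$. Let $\ell=\ell(n)$ be integers such that $\frac{\ell}{n}\log_2p\to\RC$; in particular $\ell=o(n)$. We build a matrix
\[
H=\begin{pmatrix}H'\\ H_f\end{pmatrix},
\]
where $H'$ has $\ell$ rows and $H_f$ has $k$ rows, as follows.
\begin{enumerate}
\item Give $d$ sockets to each of the $n$ columns and $\Delta$ sockets to each row of $H_f$. Match the two sets of sockets uniformly at random, which gives a bipartite multigraph. The \emph{support} of a row of $H_f$ is the set of columns adjacent to it.
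\item Give the rows of $H'$ pairwise disjoint supports of size $\Delta$, in any manner.
\item In every row, draw the entries on the support independently and uniformly from $\Fp$. Set the other entries to $0$.
\end{enumerate}
The family of supports is the \emph{skeleton}. The matrix $H_f$ defines the \emph{fine lattice} $\Lambda_f$ and $H$ defines the \emph{shaping lattice} $\Lambda\subseteq\Lambda_f$. The design rates of the underlying codes are $R_f=1-f$ and $R=R_f-\ell/n$.

Remark: this is the ensemble of \cite{DZB}, with one point made explicit. At a fixed $\snr$, the proof in \cite{DZB} sets $p^{R_f-R}=2^{\RC}$, so $R_f-R$ tends to $0$. The column degree $\Delta(R_f-R)$ prescribed there for $H'$ is then smaller than $1$ and has to be read as an average; step~2 gives each column degree $0$ or $1$. Any other choice of $H'$ that satisfies the expansion assumption of \cite{DZB} is covered by Lemma~\ref{lem:graph}(b).

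\subsection{Encoding and decoding}

The messages are the vectors $\m\in\Fp^\ell$, and they are equiprobable. A \emph{solution} for $\m$ is a point $\x\in\Z^n$ with $H\x\equiv\s$, where $\s=(\m\,|\,\zero)$. The solutions, if there are any, form a coset of $\Lambda$ in $\Lambda_f$. The sender transmits the \emph{codeword} of $\m$, which is the point of the Voronoi constellation in this coset. The receiver applies the MMSE lattice decoder and multiplies its output by $H'$. We write $P_e$ for the error probability averaged over the messages and the noise. A message without a solution counts as an error.

Let $\reff$ be the radius of a ball of volume $p^{k+\ell}$. By Stirling's formula,
\[
\reff\sim p^{1-R}\sqrt{\frac{n}{2\pi e}}=\Theta(q\sqrt n).
\]
The channel is scaled to the lattices: $P$ is any sequence with $P\sim\reff^2/n$, and $\sigma^2=P/\snr$.

\section{Expansion properties of the skeleton}\label{sec:expansion}

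For a set $T$ of rows, $N(T)$ denotes the union of their supports. For a set $S$ of columns, $N_f(S)$ denotes the set of rows of $H_f$ whose support meets $S$.

\begin{definition}[Expanding skeleton]\label{def:exp}
Let $\beta>1+1/\lambda$, $0<\varepsilon<1$ and $0<c\leq\beta-1$ be constants. A skeleton is \emph{expanding} if:
\begin{itemize}
\item[(E1)] $|N_f(S)|\geq\beta|S|$ for every set $S$ of at most $\varepsilon n$ columns;
\item[(E2)] $|N(T)|\geq(1+\beta/f)|T|$ for every set $T$ of at most $\varepsilon n$ rows of $H$;
\item[(E3)] $|N(T)|\geq1+(1+c)|T|/f$ for every set $T$ of more than $\varepsilon n$ rows of $H_f$ such that $|N(T)|\leq(1-\varepsilon)n$.
\end{itemize}
\end{definition}

The condition on $\beta$ is used only through
\begin{equation}\label{eq:xi}
\xi:=np^{1-\beta}\longrightarrow0.
\end{equation}

In \cite{DZB}, a skeleton with $\phi n$ rows is called \emph{$D$-good} if two conditions hold: every set $S$ of at most $n/(D+1)$ columns meets at least $\phi D|S|$ rows, and every set $T$ of at most $\phi n/(D+1)$ rows has $|N(T)|\geq D|T|/\phi$.

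\begin{lemma}[Existence of expanding skeletons]\label{lem:graph}
For suitable constants $\beta,\varepsilon,c$:
\begin{itemize}
\item[(a)] The random skeleton of Section~\ref{sec:ensemble} is expanding with probability tending to $1$.
\item[(b)] If $R>1/2$, $D>1/f$ and $\lambda>1/(Df-1)$, then every skeleton that is $D$-good for both $H$ and $H_f$ is expanding.
\end{itemize}
\end{lemma}

The proof is in Appendix~\ref{app:graph}. Part (b) is included only so that our theorem also applies to the fixed skeletons considered in \cite{DZB}.

\section{Overview of the proof}\label{sec:overview}

Suppose that a point $\x$ with no zero coordinate is known to lie in $\Lambda_f$. Its $p$ multiples modulo $p$ then lie in $\Lambda_f$ as well. We show that this is essentially the only effect of the conditioning: in any ball, the expected number of other lattice points is asymptotically at most the volume of the ball divided by the volume of the lattice.

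Applied to $\Lambda$, this estimate shows that most messages have a solution of norm about $\reff$. Applied to $\Lambda_f$ and a ball around $\alpha\y$, it shows that only multiples of $\x$ can mislead the decoder.

For most $\x$, no non-zero multiple is much shorter than $\x$. MMSE scaling moves the decoder input by $-(1-\alpha)\x$, and an error towards $\x+\bv$ requires a displacement of $\Vert\bv\Vert/2$ in the direction of $\bv$. The multiples are therefore harmless when $1-\alpha<1/2$, which is the condition $\snr>1$.

\section{The detailed proof}\label{sec:proof}

We fix an expanding skeleton, so that only the entries of $H$ and the noise are random. All estimates depend on the skeleton only through $d,\Delta,\beta,\varepsilon,c$.

\subsection{Conditioning on a point}

Call $\x\in\Z^n$ \emph{full} if it has weight $n$. For a full $\x$ and any $\s=(\m\,|\,\zero)$,
\[
\prob\{H\x\equiv\s\}=p^{-k-\ell},\qquad\prob\{\x\in\Lambda_f\}=p^{-k}.
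\]
We write $\prob_\x$ and $\E_\x$ for probability and expectation conditioned on $H\x\equiv\s$. The rows remain independent under $\prob_\x$, and $H_f$ has its law conditioned on $\x\in\Lambda_f$. We also allow $\x=\zero$ with $\s=\zero$, in which case $\prob_\x=\prob$. In this subsection and the next, $\x$ is full or zero, and the estimates are uniform in $\x$ and $\s$.

A row is \emph{tied} for $\bv\in\Z^n$ if, on its support, $\bv\equiv\nu\x$ for some $\nu\in\Fp$. We use two facts.
\begin{itemize}
\item[(F1)] If a row $\bh$ is not tied for $\bv$, then $\prob_\x\{\bh\bv\equiv0\}=1/p$. Indeed, on the support of $\bh$ the vector $\bv$ is not in the span of $\x$, so $\bh\bv$ is uniform and independent of $\bh\x$.
\item[(F2)] Let $T$ be a set of $t\leq\varepsilon n$ rows. Among the vectors for which all these rows are tied, at least $\beta t/f$ fixed coordinates in $N(T)$ are determined modulo $p$ by the other coordinates in $N(T)$. Indeed, one coordinate of a tied row determines all of them. Keep one position in each row of $T$ and apply (E2).
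\end{itemize}

Let $\G$ be the event that $\Lambda_f$ has no point of weight between $1$ and $\varepsilon n$.

\begin{lemma}[Conditional minimum distance]\label{lem:dist}
$\prob_\x\{\G\}\to1$.
\end{lemma}

\begin{IEEEproof}
Let $\bu\in\Fp^n$ have support $S$ of size $j$, with $1\leq j\leq\varepsilon n$. Let $T$ be the set of rows of $N_f(S)$ that are tied for $\bu$, and let $t=|T|$. On each row of $T$, the vector $\bu$ agrees with a non-zero multiple of $\x$, which is full. Hence $N(T)\subseteq S$. Counting edges gives $\Delta t\leq dj$, so $t\leq\varepsilon n$.

By (F2), at most $p^{j-\beta t/f}\leq p^{j-\beta t}$ vectors $\bu$ correspond to given $S$ and $T$. By (E1) and (F1), each of them satisfies $H_f\bu\equiv\zero$ with probability at most $p^{t-\beta j}$. There are at most $n^j$ choices of $S$ and $n^t$ choices of $T$. By \eqref{eq:xi},
\[
\prob_\x\{\G^c\}\leq\sum_{j\geq1}\sum_{t\geq0}n^{j+t}\,p^{j-\beta t}\,p^{t-\beta j}=\sum_{j\geq1}\xi^j\sum_{t\geq0}\xi^t\longrightarrow0.
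\]
\end{IEEEproof}

Say that $\bv$ is \emph{far from $\x$} if $\bv-\nu\x$ has weight greater than $\varepsilon n$ for every integer $\nu$. Since $\Lambda_f$ is a group, we have the following dichotomy:
\begin{equation}\label{eq:dich}
\text{if $\G$ holds and $\x,\bv\in\Lambda_f$, then $\bv$ is far from $\x$ or is a multiple of $\x$.}
\end{equation}

\subsection{Counting the far points}

\begin{lemma}[Far points in a ball]\label{lem:far}
Let $(L,a)$ be either $(\Lambda,k+\ell)$ or $(\Lambda_f,k)$, and let $B$ be a ball of radius $\Theta(q\sqrt n)$. Uniformly in the center of $B$,
\[
\E_\x\big|\{\bv\in L\cap B:\bv\text{ is far from }\x\}\big|\leq(1+o(1))\vol(B)\,p^{-a}.
\]
\end{lemma}

\begin{IEEEproof}
The lattice $L$ is defined by $a\leq n$ rows. For a set $T$ of these rows, let $Z_T$ be the set of far points of $B\cap\Z^n$ whose tied rows are exactly those of $T$. By (F1), the expectation is at most
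\[
p^{-a}\sum_Tp^{|T|}|Z_T|.
\]
The empty set contributes at most $(1+o(1))\vol(B)$ to the sum, by Lemma~\ref{lem:count}. We show that the sets of size $t\geq1$ contribute $o(\vol(B))$ in total.

{\bf Case 1: $t\leq\varepsilon n$.} By (F2) and Lemma~\ref{lem:count}, $|Z_T|\leq2\vol(B)(C/q)^{\beta t/f}$. Since $q^{1/f}=p$, these sets contribute at most
\[
2\vol(B)\sum_{t\geq1}n^tp^t(C/q)^{\beta t/f}=2\vol(B)\sum_{t\geq1}\big(C^{\beta/f}\xi\big)^t=o(\vol(B)).
\]

{\bf Case 2: $t>\varepsilon n$.} Assume that $Z_T$ is not empty. At least $t-\ell$ rows of $T$ belong to $H_f$. Split them into connected components, two rows being adjacent when their supports meet.

Let $U$ be a component and let $\bv\in Z_T$. If $\x$ is full, adjacent tied rows have the same multiplier $\nu$; if $\x=\zero$, we may take $\nu=0$ everywhere. So $\bv\equiv\nu\x$ on the whole of $N(U)$, for a single $\nu$. As $\bv$ is far from $\x$, this forces $|N(U)|<(1-\varepsilon)n$. By (E2) if $|U|\leq\varepsilon n$, and by (E3) otherwise,
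\[
|N(U)|-1\geq(1+c)|U|/f.
\]
One coordinate of $\bv$ in $N(U)$ determines the others modulo $p$, and the sets $N(U)$ are disjoint. Lemma~\ref{lem:count} therefore applies with some $j$ such that $(1+c)(t-\ell)/f\leq j\leq n$, and gives
\[
p^t|Z_T|\leq2\vol(B)\,C^np^{t-(1+c)(t-\ell)}\leq2\vol(B)\,C^np^{(1+c)\ell-c\varepsilon n}.
\]
There are at most $2^n$ sets $T$. Since $\ell=o(n)$ and $p\to\infty$, they contribute $o(\vol(B))$.
\end{IEEEproof}

\subsection{Typical points of the shaping sphere}

Fix constants $K>4$ and $\kappa$ with
\begin{equation}\label{eq:kappa}
2(1-\alpha)<\kappa<1.
\end{equation}
Such a $\kappa$ exists because $\snr>1$, and this is our only use of that hypothesis. The \emph{shaping sphere} $\B$ is the ball of volume $Kp^{k+\ell}$ centered at $\zero$. Its radius is $\rho=K^{1/n}\reff\sim\sqrt{nP}$.

Call $\x\in\B\cap\Z^n$ \emph{typical} if it is full and all its multiples other than $\zero$ have norm greater than $\kappa\rho$. Let $F$ be the set of typical points. It does not depend on $H$.

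\begin{lemma}[Most points are typical]\label{lem:typical}
We have $|F|\sim Kp^{k+\ell}$ and $\E\big[\ind_\G\,|(\Lambda_f\cap\B)\smallsetminus F|\big]=o(p^\ell)$.
\end{lemma}

\begin{IEEEproof}
By Lemma~\ref{lem:count}, at most $2nC\vol(\B)/q=o(\vol(\B))$ integer points of $\B$ are not full. Any other atypical point $\x$ satisfies $\nu\x\equiv\bv$ for some non-zero $\bv\in\kappa\B\cap\Z^n$. Here $\nu\neq0$, because $\Vert\bv\Vert<p$. So $\x\equiv\nu^{-1}\bv$, and the pair $(\nu,\bv)$ determines $\x$. The number of such pairs is at most
\[
p\,|\kappa\B\cap\Z^n|\sim p\,\kappa^n\vol(\B)=o(\vol(\B)).
\]
This proves the first claim.

By Lemma~\ref{lem:far} with $\x=\zero$, the expected number of points of $\Lambda_f\cap\B$ that are far from $\zero$ is at most $(1+o(1))Kp^\ell$. The typical points are far from $\zero$, and they already account for $|F|p^{-k}\sim Kp^\ell$. The atypical far points thus account for $o(p^\ell)$. When $\G$ holds, the only remaining point of $\Lambda_f\cap\B$ is $\zero$.
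\end{IEEEproof}

\subsection{Encoding}

\begin{lemma}[Most messages have a short solution]\label{lem:shaping}
Uniformly in $\m$, the probability that $\m$ has no solution in $\B$ is at most $1/(K+1)+o(1)$.
\end{lemma}

\begin{IEEEproof}
The message $\zero$ has the solution $\zero$, so let $\s=(\m\,|\,\zero)\neq\zero$. Put
\[
X=\ind_\G\,|\{\x\in F:H\x\equiv\s\}|.
\]
By Lemmas~\ref{lem:dist} and \ref{lem:typical},
\[
\E[X]=p^{-k-\ell}\sum_{\x\in F}\prob_\x\{\G\}\longrightarrow K.
\]
Suppose that $\x$ and $\z\neq\x$ are both counted by $X$. Then $\bv=\z-\x$ lies in $\Lambda\cap(\B-\x)$. It is not a multiple of $\x$: from $\bv\equiv\nu\x$ we would get $\nu\s\equiv H\bv\equiv\zero$, hence $\nu=0$ and $\z=\x$. By \eqref{eq:dich}, $\bv$ is far from $\x$. Lemma~\ref{lem:far} now gives $\E_\x[X]\leq1+K+o(1)$, and so
\[
\E[X^2]=p^{-k-\ell}\sum_{\x\in F}\E_\x[X]\leq K(K+1)+o(1).
\]
By the Cauchy--Schwarz inequality, $\prob\{X>0\}\geq\E[X]^2/\E[X^2]\geq K/(K+1)-o(1)$.
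\end{IEEEproof}

\subsection{Decoding}

For $\x\in\Lambda_f$, let $P_e(\x)$ be the probability, over the noise, that some other point of $\Lambda_f$ is at least as close to $\alpha(\x+\w)$ as $\x$ is.

\begin{lemma}[Typical points are decoded correctly]\label{lem:decoding}
Uniformly in $\x\in F$, we have $\E_\x[P_e(\x)]\to0$.
\end{lemma}

\begin{IEEEproof}
Let $\be=\alpha\y-\x=\alpha\w-(1-\alpha)\x$ be the effective noise. By the law of large numbers, $\Vert\w\Vert^2/(n\sigma^2)\to1$ in probability, and $\alpha^2n\sigma^2\sim\alpha(1-\alpha)\rho^2$. The product $\langle\w,\x\rangle$ is a centered Gaussian variable with standard deviation at most $\sigma\rho=o(\rho^2)$. Hence, with probability tending to $1$,
\[
\Vert\be\Vert^2\leq\big(\alpha(1-\alpha)+(1-\alpha)^2+o(1)\big)\rho^2=\Big(\frac1{1+\snr}+o(1)\Big)\rho^2.
\]
Since $\RC$ is below capacity, there is a constant $\gamma$ with $(1+\snr)^{-1/2}<\gamma<2^{-\RC}$. Up to an event of probability $o(1)$, we may assume that $\Vert\be\Vert\leq\gamma\rho$ and, by Lemma~\ref{lem:dist}, that $\G$ holds. An error then requires a non-zero $\bv\in\Lambda_f$ such that
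\begin{equation}\label{eq:error}
\Vert\be-\bv\Vert\leq\Vert\be\Vert\leq\gamma\rho.
\end{equation}
By \eqref{eq:dich}, there are two cases.

{\bf Case 1: $\bv$ is far from $\x$.} Fix $\w$, which is independent of $H$. The ball of radius $\gamma\rho$ centered at $\be$ has volume $K\gamma^np^{k+\ell}$. By Lemma~\ref{lem:far}, it contains a far point of $\Lambda_f$ with probability at most $(1+o(1))K\gamma^np^\ell$. This tends to $0$, because $p^{\ell/n}\to2^{\RC}$.

{\bf Case 2: $\bv$ is a multiple of $\x$.} By \eqref{eq:error}, $\Vert\bv\Vert\leq2\rho$. By Lemma~\ref{lem:count}, at most $p$ non-zero multiples of $\x$ are that short. They depend only on $\x$, and each has norm greater than $\kappa\rho$ because $\x$ is typical. For any one of them, \eqref{eq:error} gives $\langle\be,\bv\rangle\geq\Vert\bv\Vert^2/2$, and therefore
\[
\frac{\alpha\langle\w,\bv\rangle}{\Vert\bv\Vert}\geq\frac{\Vert\bv\Vert}2-(1-\alpha)\Vert\x\Vert\geq\Big(\frac\kappa2-(1-\alpha)\Big)\rho.
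\]
The left-hand side is a centered Gaussian variable of variance $O(\rho^2/n)$. By \eqref{eq:kappa}, the right-hand side is a positive constant times $\rho$. This case thus has probability at most $pe^{-\Omega(n)}=o(1)$.
\end{IEEEproof}

\subsection{The capacity theorem}

\begin{theorem}\label{thm:main}
Let $d\geq5$ and $\Delta\geq2d$ be integers, let $R_f=1-d/\Delta$, and let $p=n^{\lambda+o(1)}$ be prime, with $\lambda>1/(1-R_f)$. Let $\snr>1$ and $0<\RC<\frac12\log_2(1+\snr)$. Consider the scheme of Section~\ref{sec:ensemble}, with the random skeleton or with any fixed expanding skeleton. As $n\to\infty$:
\begin{enumerate}
\item with probability tending to $1$, every message has a codeword, so that the Voronoi constellation has rate $\RC+o(1)$;
\item its average power, divided by $\reff^2/n$, tends to $1$ in probability;
\item $\E[P_e]\to0$.
\end{enumerate}
Consequently, the ensemble achieves the capacity of the AWGN channel under MMSE lattice decoding, without dithering.
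\end{theorem}

\begin{IEEEproof}
By Lemma~\ref{lem:graph}(a), it suffices to treat a fixed expanding skeleton. Let $\theta$ be the fraction of messages that do not have a typical codeword. Such a message either has no solution in $\B$, or has its codeword in $(\Lambda_f\cap\B)\smallsetminus F$. Distinct messages have distinct codewords, so Lemmas~\ref{lem:dist} (with $\x=\zero$), \ref{lem:typical} and \ref{lem:shaping} give
\begin{equation}\label{eq:theta}
\E[\theta]\leq\frac1{K+1}+o(1).
\end{equation}

{\bf Error probability.} We have $P_e\leq\theta+p^{-\ell}\sum_{\x\in F\cap\Lambda_f}P_e(\x)$. By Lemmas~\ref{lem:typical} and \ref{lem:decoding},
\[
\E[P_e]\leq\E[\theta]+p^{-k-\ell}\sum_{\x\in F}\E_\x[P_e(\x)]\leq\frac1{K+1}+o(1).
\]
The left-hand side does not depend on $K$, which is arbitrarily large. This proves 3).

{\bf Rate and power.} By \eqref{eq:theta} and Markov's inequality, $\theta\leq K^{-1/2}<1/2$ with probability at least $1-K^{-1/2}-o(1)$. Suppose that this happens, and let $A\subseteq\Fp^\ell$ be the set of messages with a typical codeword. For every $\m$, the sets $A$ and $\m-A$ intersect, since each contains more than half of $\Fp^\ell$. So $\m$ is a sum of two elements of $A$, and the sum of their codewords is a solution for $\m$ of norm at most $2\rho$.

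Every message therefore has a codeword of norm at most $2\rho$. Typical codewords have norm between $\kappa\rho$ and $\rho$, so the average power lies between
\[
(1-\theta)\kappa^2\rho^2/n\qquad\text{and}\qquad(1+3\theta)\rho^2/n.
\]
Since $\rho\sim\reff$, taking $K$ large and $\kappa$ close to $1$ proves 1) and 2).

{\bf Conclusion.} By 2), there is a sequence $\delta_n\to0$ such that the average power is at most $(1+\delta_n)\reff^2/n$ with probability tending to $1$. The constellation does not depend on $P$, so we may take $P$ equal to this bound. With probability tending to $1$, the constellation then meets the power constraint, has rate $\RC+o(1)$, and has error probability $o(1)$. Finally, $\RC$ can be arbitrarily close to capacity.
\end{IEEEproof}

Remark: the hypotheses of \cite[Theorem~3]{DZB} include
\[
R_f>R>\frac12,\quad D>\frac1{1-R_f},\quad\Delta>\frac{D^2}{1-R_f}+1,\quad\lambda>\max\Big\{\frac1{D(1-R_f)-1},\frac1{1-R_f}\Big\}.
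\]
They give $f<1/2$, $\lambda>1/f$ and $d=\Delta f>D^2>4$. Theorem~\ref{thm:main} therefore contains that theorem, both for the random skeleton and, by Lemma~\ref{lem:graph}(b), for every fixed $D$-good skeleton. The two further lower bounds imposed in \cite{DZB}, one on $\Delta$ and one on $\lambda$, are not needed.

\section{Conclusions}

The capacity theorem for undithered LDA lattices follows from two estimates in the conditioned ensemble: a minimum distance bound and a count of the lattice points in a ball. The same argument bounds the average power of the whole Voronoi constellation, including its atypical points. It also lowers the required degrees. At $R_f=2/3$, for example, row weight $15$ is enough, where \cite{DZB} asks for more than $28$. We have not tried to optimize the column weight $5$. As in \cite{DZB}, the result concerns nearest-point decoding and says nothing about iterative decoders.

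\appendices

\section{Proof of Lemma~\ref{lem:count}}\label{app:count}

\begin{IEEEproof}
Let $r$ be the radius of $B$. By \eqref{eq:scales}, $2r<p$, so the integer points of $B$ are distinct modulo $p$.

Let $V_i$ be the volume of the unit ball in dimension $i\leq n$, with $V_0=1$. Consider the unit cubes centered at the integer points of an $i$-dimensional ball of radius $r$. Their union lies between the concentric balls of radii $r-\sqrt n/2$ and $r+\sqrt n/2$. By \eqref{eq:scales}, $(1\pm\sqrt n/(2r))^n\to1$. The number of these points is therefore $(1+o(1))V_ir^i$, uniformly in $i$ and in the center. This proves 1).

For 2), deleting the $j$ positions maps $Z$ injectively into a ball of radius $r$ in dimension $n-j$. Hence $|Z|\leq2V_{n-j}r^{n-j}$. For $1\leq i\leq n$,
\[
\frac{V_i}{V_{i-1}}=\int_{-1}^1(1-u^2)^{\frac{i-1}2}\,\mathrm du\geq\frac2{\sqrt i}\Big(1-\frac1i\Big)^{\frac{i-1}2}\geq\frac2{\sqrt{ei}}\geq\frac1{\sqrt n}.
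\]
Thus $|Z|\leq2\vol(B)(\sqrt n/r)^j$, and $\sqrt n/r\leq C/q$ for some constant $C\geq1$.
\end{IEEEproof}

\section{Proof of Lemma~\ref{lem:graph}}\label{app:graph}

\begin{IEEEproof}[Proof of (a)]
We take $\beta=1+f$, which exceeds $1+1/\lambda$.

{\bf Small sets.} Consider one side of the multigraph of $H_f$. Its vertices have degree $g\in\{d,\Delta\}$, and the other side has $M\geq fn$ vertices. The $gj$ edges leaving $j$ given vertices all end in a given set of $(g-2)j$ vertices with probability at most $((g-2)j/M)^{gj}$. Using $\binom ab\leq(ea/b)^b$, the probability that some $j$ vertices have fewer than $(g-2)j$ neighbors is at most
\[
\binom nj\binom M{(g-2)j}\Big(\frac{(g-2)j}M\Big)^{gj}\leq\Big(\frac{C_0\,j}n\Big)^j,\qquad C_0=\frac{e^{\Delta-1}\Delta^2}{f^2}.
\]
Put $\varepsilon=1/(2C_0)$, so that $(g-2)j\leq M$ for all $j\leq\varepsilon n$. For these $j$, the bound is at most $2^{-j}$, and it tends to $0$ when $j$ is fixed. Its sum over $1\leq j\leq\varepsilon n$ therefore tends to $0$.

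With probability tending to $1$, sets of at most $\varepsilon n$ columns thus expand by a factor $d-2\geq\beta$, which is (E1). Likewise, sets of at most $\varepsilon n$ rows of $H_f$ expand by a factor $\Delta-2$. Sets of rows of $H'$ expand by a factor $\Delta$. A set $T$ of at most $\varepsilon n$ rows of $H$ has at least half of its rows in one of the two matrices. Since $f\leq1/2$, it follows that
\[
|N(T)|\geq\frac{\Delta-2}2|T|\geq\Big(\frac5{2f}-1\Big)|T|\geq\Big(2+\frac1f\Big)|T|,
\]
which is (E2).

{\bf Large sets.} Suppose that $T$ violates (E3), and write $|T|=\tau k$ and $|N(T)|=\mu n$. Counting edges gives $\tau\leq\mu$, so
\[
\varepsilon\leq\tau\leq\mu\leq1-\varepsilon\qquad\text{and}\qquad\mu-\tau\leq c+1/n\leq2c.
\]
Let $h$ be the binary entropy function, and recall that $2^{ah(b/a)}/(a+1)\leq\binom ab\leq2^{ah(b/a)}$. The probability that some set of $\tau k$ rows has all its neighbors in some set of $\mu n$ columns is at most
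\[
\binom n{\mu n}\binom k{\tau k}\binom{d\mu n}{d\tau n}\Big/\binom{dn}{d\tau n}\leq(dn+1)\,2^{n\psi(\mu,\tau)},
\]
where
\[
\psi(\mu,\tau)=h(\mu)+fh(\tau)+d\mu\,h(\tau/\mu)-dh(\tau).
\]
On the diagonal, $\psi(\tau,\tau)=(1+f-d)h(\tau)\leq-3h(\varepsilon)$. By uniform continuity on $\{\varepsilon\leq\tau\leq\mu\leq1-\varepsilon\}$, we can choose $0<c\leq f$ such that $\psi\leq-h(\varepsilon)$ whenever $\mu-\tau\leq2c$. There are at most $n^2$ pairs $(\mu,\tau)$, so (E3) fails with probability $o(1)$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of (b)]
Take $\beta=Df>1+1/\lambda$ and $\varepsilon=f/(D+1)$. Then (E1) is part of the $D$-goodness of $H_f$. Condition (E2) follows from that of $H$, since $D/(1-R)>2D>1+D=1+\beta/f$.

Let $T$ be as in (E3), and let $S$ be the complement of $N(T)$. Applying $D$-goodness to $\lfloor\varepsilon n\rfloor$ rows of $T$ shows that $\varepsilon n\leq|S|\leq n/(D+1)+O(1)$. Hence $|N_f(S)|\geq fD|S|-O(1)$. As $N_f(S)$ is disjoint from $T$, we get $|T|/f\leq n-D|S|+O(1)$. Since $D>2$,
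\[
|N(T)|-|T|/f\geq(D-1)|S|-O(1)\geq\varepsilon n-O(1).
\]
Because $|T|/f\leq n$, condition (E3) holds with $c=\min\{\varepsilon/2,\beta-1\}$.
\end{IEEEproof}

\end{document}
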